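# Existence and universality of the stationary spectra of Bogoliubov-wave turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary Bogoliubov-wave turbulence in a three-dimensional Bose-Einstein condensate with the isotropic kinetic equation, keeping the exact dispersion relation and the exact interaction. Fujimoto and Tsubota [Phys. Rev. A **91**, 053620 (2015)] obtained a $-7/2$ law for the wave-function spectrum and a $-3/2$ law for the density spectrum by assuming a local power law in the acoustic limit. Later work supplied the amplitudes and a short-wave power law. Here we remove the power-law and locality assumptions. We prove that a stationary state exists for arbitrary large-scale forcing and small-scale damping, and that all such states obey common two-sided bounds through the healing length. Every one of them approaches the two power laws, with the exact amplitudes, on the two sides of that scale. The central step is a nonlinear uniqueness theorem: the Zakharov-Sagdeev spectrum is the only isotropic constant-flux solution of the acoustic equation. No smallness, smoothness, or monotonicity is assumed.

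## I. INTRODUCTION

Turbulent flows that are driven in very different ways often share one spectrum at intermediate scales. This universality is attributed to a cascade, in which a conserved quantity passes through those scales at a constant rate. In weak wave turbulence (WT), the cascade is governed by a kinetic equation whose power-law solutions are the Kolmogorov-Zakharov (KZ) spectra [1,2]. Finding a KZ solution does not establish universality, however. One must also know that a forced system has a stationary state, and that this state cannot be anything else.

Atomic Bose-Einstein condensates (BECs) make this question concrete, since both the spectrum and the energy flux can be measured [3]. On a strong condensate the excitations are Bogoliubov waves. They are phonons above the healing length and free particles below it, so their kinetic equation is not scale invariant.

Several results are known for this system. In the acoustic limit, the Zakharov-Sagdeev (ZS) spectrum [4] is a solution [5,6]. Fujimoto and Tsubota [7] checked its locality and deduced the exponents $-5/2$, $-7/2$, and $-3/2$ for the Bogoliubov-wave, wave-function, and density spectra. Zhu, Krstulovic, and Nazarenko [8] found a second KZ solution in the short-wave limit, evaluated both amplitudes, and observed the two ranges in simulations. Costa, Krstulovic, and Nazarenko [9] studied the linear stability of the ZS spectrum. To our knowledge, it has not been shown that the full equation has a stationary cascade, or that its stationary states must follow these laws. The second point is not automatic: the related coagulation equation has, for some homogeneous kernels, constant-flux solutions that are not power laws [10].

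In this paper we prove both statements for isotropic spectra. We first show that the exact interaction makes the energy flux a quadratic form with a nonnegative kernel. This yields existence and bounds at all scales. We then classify the constant-flux solutions of the two limiting equations by comparison arguments.

Section II introduces the equation and the spectra. Section III derives the flux and states the theorem, which is proved in Sec. IV. Section V discusses earlier work, experiments, and limitations, and Sec. VI concludes. Four appendices contain the calculations.

## II. FORMULATION

We consider a uniform BEC described by the Gross-Pitaevskii (GP) equation, with particle mass $m$, interaction coefficient $g$, and condensate density $\rho_0$. Energy is measured in units of $g\rho_0$ and length in units of $\xi=\hbar/\sqrt{2mg\rho_0}$. The dispersion relation and the Bogoliubov coefficients are

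$$
\omega=k\sqrt{k^2+2}=\sinh\theta,\qquad u=\frac{e^{\theta/2}}{\sqrt{2\omega}},\qquad v=-\frac{e^{-\theta/2}}{\sqrt{2\omega}}. \tag{1}
$$

Our starting point is the kinetic equation for the wave action $n(\boldsymbol k)$ [7,8],

$$
\partial_t n(\boldsymbol k_1)=\sigma\int(\mathcal R_{123}-\mathcal R_{231}-\mathcal R_{312})\,d\boldsymbol k_2\,d\boldsymbol k_3, \tag{2}
$$

$$
\mathcal R_{123}=V^2\,\delta(\boldsymbol k_1-\boldsymbol k_2-\boldsymbol k_3)\,\delta(\omega_1-\omega_2-\omega_3)\,(n_2n_3-n_1n_2-n_1n_3),
$$

$$
V=u_1u_2u_3+v_1v_2v_3+u_1v_2u_3+u_1u_2v_3+v_1v_2u_3+v_1u_2v_3. \tag{3}
$$

The constant $\sigma$ only fixes the unit of time, which we choose so that $2\pi^2\sigma=1$. For another choice, the flux $P$ below is replaced by $P/(2\pi^2\sigma)$.

We take $n$ to be isotropic. To leading order in weak WT theory, the spectra of Ref. [7] for the Bogoliubov waves, the wave function, and the density are

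$$
C_{\rm b}=4\pi k^2n,\qquad C_{\rm w}=\rho_0\frac{1+k^2}{\omega}C_{\rm b},\qquad C_{\rm d}=2\rho_0^2\frac{k^2}{\omega}C_{\rm b}. \tag{4}
$$

The two fractions are $u^2+v^2$ and $(u+v)^2$.

## III. APPLICATION OF WEAK WAVE TURBULENCE THEORY

### A. Interaction of Bogoliubov waves at all wave numbers

The angular integral of the momentum delta function is $2\pi/(k_1k_2k_3)$, and $k\,dk=\omega\,d\omega/(2\cosh\theta)$. Since $\omega(k)$ is increasing and strictly convex, the triangle inequalities hold for every resonant triple of frequencies. Equation (2) therefore involves only the symmetric kernel

$$
K(x,y)=\frac{\omega_1\omega_2\omega_3V^2}{\cosh\theta_1\cosh\theta_2\cosh\theta_3},\qquad(\omega_1,\omega_2,\omega_3)=(x+y,x,y). \tag{5}
$$

Put $\kappa(x)=\min(1,x^2)$. Throughout, $C$ and $c$ denote positive constants.

**Lemma 1.** *The kernel $K$ is continuous, positive, and increasing in each variable. For $y\le x$,*

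$$
\begin{gathered}
K(x,y)\le C\kappa(x)^2\kappa(y),\qquad K(x,x)\ge c\,\kappa(x)^3,\\
K(x,y)-K(x-y,y)\le C\frac yx\,\kappa(x)^2\kappa(y).
\end{gathered} \tag{6}
$$

*The rescaled kernels $K^X(x,y)=K(Xx,Xy)/\kappa(X)^3$ converge locally uniformly on $(0,\infty)^2$, as $X\to0$ and $X\to\infty$ respectively, to*

$$
K^0=\tfrac9{32}x^2y^2(x+y)^2,\qquad K^\infty=1. \tag{7}
$$

The proof is in Appendix A. Every $K^X$ with $0\le X\le\infty$ is nondecreasing and satisfies Eq. (6) with the same constants, if $\kappa(x)$ is replaced by $\kappa(Xx)/\kappa(X)$ or its limit. We keep the symbol $\kappa$ for that function. It is nondecreasing, and $\kappa(x)/x^2$ is nonincreasing.

### B. Positivity of the energy flux

We write $n(d\omega)=n(\omega)\,d\omega$ and allow $n$ to be any nonnegative locally finite measure on $(0,\infty)$. For a function $\varphi$ with $\varphi(0)=0$, let $D_\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. Symmetrizing Eq. (2) gives

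$$
\frac d{dt}\int\varphi(\omega)\,n\,d\boldsymbol k=\frac12\iint W_\varphi(x,y)\,n(dx)\,n(dy), \tag{8}
$$

where $W_\varphi$ is symmetric and, for $y\le x$,

$$
W_\varphi=K(x,y)D_\varphi(x,y)-K(x-y,y)D_\varphi(x-y,y).
$$

The choice $\varphi=\omega$ gives $W_\varphi=0$, which is energy conservation. For $\varphi=(\omega-R)_+$, we call the kernel $W_R$ and the right-hand side of Eq. (8) $J(R)$. This is the energy flux through the frequency $R$, defined with a continuous cutoff. For $y\le x$,

$$
W_R=\begin{cases}K(x,y)\,(x+y-R)_+,&x\le R,\\[2pt] [K(x,y)-K(x-y,y)]\min(y,R)+K(x-y,y)\,(R-x+y)_+,&x>R.\end{cases} \tag{9}
$$

Lemma 1 shows that $W_R\ge0$. Hence $J(R)\in[0,\infty]$ is defined for every spectrum, without any assumption of locality.

### C. Stationary states and their spectra

Energy is supplied according to a nonnegative measure $\mathcal P$ on $[0,\omega_{\rm f}]$, with total power $P>0$. Damping is described by a continuous function $\gamma\ge0$, the damping rate times the density of states, which vanishes for $\omega\le\omega_{\rm d}$. We allow $\omega_{\rm f}=0$ and $\omega_{\rm d}=\infty$.

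A *stationary state* is a measure $n$ that balances Eq. (8), with source and damping added, for the test functions $\min(\omega,R)$:

$$
J(R)+\int\min(\omega,R)\,\gamma(\omega)\,n(d\omega)=\int\min(1,R/\omega)\,\mathcal P(d\omega)\quad\text{for a.e. }R>0. \tag{10}
$$

Every $\varphi\in C_c^\infty(0,\infty)$ is a superposition of these test functions, so Eq. (10) implies the usual weak form of the stationary equation. It also specifies that $\mathcal P$ is the only source. In particular, there is no thermal reservoir at infinite frequency.

The limit $R\to\infty$ gives $\int\omega\gamma\,dn\le P$. Consequently,

$$
J(R)\le P\ \text{ for all }R,\qquad J(R)\ge P\Big(1-\frac R{\omega_{\rm d}}\Big)\ \text{ for a.e. }R\ge\omega_{\rm f}. \tag{11}
$$

The first inequality extends from almost all $R$ to all $R$ by Fatou's lemma.

The two known KZ solutions are $A_0\omega^{-9/2}$ and $A_\infty\omega^{-3/2}$. In our normalization, the amplitudes evaluated in Ref. [8] are

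$$
A_0^2=\frac{2P}{3(\pi+4\ln2-1)},\qquad A_\infty^2=\frac{P}{2(\pi-4\ln2)}. \tag{12}
$$

They are the values for which these power laws have $J=P$ with the kernels $K^0$ and $K^\infty$. The closed forms are not used in the proofs.

For a function $f$, define the shell ratio

$$
Q[f]=n([X,\lambda X])\Big/\int_X^{\lambda X}f(\omega)\,d\omega .
$$

**Theorem.** *(i) A stationary state exists for every $\mathcal P$ and $\gamma$.*

*Given $\lambda>1$ and $\varepsilon>0$, there is $\Lambda=\Lambda(\lambda,\varepsilon)$, independent of $\mathcal P$ and $\gamma$, such that every stationary state has the following properties whenever $\Lambda\omega_{\rm f}\le X\le\omega_{\rm d}/\Lambda$.*

*(ii) At all such $X$, including the crossover region,*

$$
\Lambda^{-1}\le Q\big[\sqrt P\,\omega^{-9/2}(1+\omega)^3\big]\le\Lambda .
$$

*(iii) If $X\le1/\Lambda$, then $|Q[A_0\omega^{-9/2}]-1|\le\varepsilon$. If $X\ge\Lambda$, then $|Q[A_\infty\omega^{-3/2}]-1|\le\varepsilon$.*

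By Eq. (4), the shell-averaged spectra of every stationary state behave as follows in the inertial range:

| | $C_{\rm b}$ | $C_{\rm w}/\rho_0$ | $C_{\rm d}/\rho_0^2$ |
|---|---|---|---|
| $k\ll1$ | $2^{-1/4}\pi A_0k^{-5/2}$ | $2^{-3/4}\pi A_0k^{-7/2}$ | $2^{1/4}\pi A_0k^{-3/2}$ |
| $k\gg1$ | $4\pi A_\infty k^{-1}$ | $4\pi A_\infty k^{-1}$ | $8\pi A_\infty k^{-1}$ |

Shell averaging cannot be omitted for general forcing. If $\mathcal P$ is concentrated at one frequency $\omega_{\rm f}>0$, the construction of Appendix D, with its spacing fixed at $\omega_{\rm f}$, gives a stationary state supported on the multiples of $\omega_{\rm f}$.

## IV. DERIVATION OF THE SPECTRA

### A. Locality and compactness

Let $\bar J(R)=R^{-1}\int_R^{2R}J(R')\,dR'$.

**Lemma 2.** *Let the kernel be any $K^X$, $0\le X\le\infty$, and suppose that $J\le1$ everywhere. The following hold with absolute constants $C$, $c$, and $\Lambda_1$.*

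*(a) $n([R,2R])\le C[R\kappa(R)^3]^{-1/2}$.*

*(b) Pairs outside $[R/\Lambda,\Lambda R]^2$ contribute at most $C\Lambda^{-1/2}$ to $\bar J(R)$.*

*(c) If $\bar J(R)\ge1/2$, then $n([R/\Lambda_1,\Lambda_1R])\ge c[R\kappa(R)^3]^{-1/2}$.*

*Proof.* On $[2R/3,R]^2$ we have $W_R\ge cR\kappa(R)^3$, which gives (a).

For $y\le x$, the terms of Eq. (9) other than the one with the square bracket are at most $K(x,y)(y-|x-R|)_+$. The last factor is at most $\min(y,R)$, its integral over $R$ is at most $y^2$, and it vanishes unless $R/2<x<R+y$. With Eq. (6), the kernel of $\bar J(R)$ is thus bounded by

$$
C\,\frac yx\,\kappa(x)^2\kappa(y)\min(y,R)\,\mathbf 1_{x>R/2}.
$$

By (a), dyadic shells $x\sim Y_1$ and $y\sim Y_2\le Y_1$ contribute at most

$$
C\,\frac{Y_2}{Y_1}\sqrt{\frac{\kappa(Y_1)}{\kappa(Y_2)}}\,\frac{\min(Y_2,R)}{\sqrt{Y_1Y_2}}\le C\,\frac{\min(Y_2,R)}{\sqrt{Y_1Y_2}}.
$$

Summing over $Y_1\gtrsim R$, with either $Y_1\gtrsim\Lambda R$ or $Y_2\lesssim R/\Lambda$, proves (b).

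Finally, choose $\Lambda_1$ so that the bound in (b) is $1/4$. The kernel is at most $CR\kappa(R)^3$ on the remaining square, and (c) follows. ∎

Lemma 2 gives a compactness property. Suppose that $X_j\to X\in[0,\infty]$ and that $n_j$ has flux $J_j\le1$ for the kernel $K^{X_j}$. By (a), a subsequence converges vaguely, that is, against $C_c(0,\infty)$, to a measure $n$. The flux kernels converge locally uniformly. This is also true near $x=y$, because $0\le D_\varphi(x-y,y)\le x-y$ for $\varphi=(\omega-R)_+$. By (b),

$$
\int\chi J_j\,dR\to\int\chi J\,dR\qquad\text{for all }\chi\in C_c(0,\infty). \tag{13}
$$

We call $n$ a *cascade* if $J=1$ almost everywhere. Then $J\le1$ everywhere, and the cascades of a given kernel form a compact set. Since $\varphi(\omega)=\int(\omega-R)_+\varphi''(R)\,dR$ and $\int\varphi''=0$, a cascade satisfies

$$
\iint W_\varphi\,dn\,dn=0\qquad\text{for all }\varphi\in C_c^\infty(0,\infty), \tag{14}
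$$

with absolute convergence.

*Every cascade has support $(0,\infty)$.* Indeed, if $\varphi\ge0$ vanishes on the support, only gain terms remain in Eq. (14). Thus $\varphi(x+y)=0$ for all $x,y$ in the support, and the support is closed under addition. By (c) it contains arbitrarily small points, so it is dense.

### B. Uniqueness in the low-wave-number region

**Proposition 1.** *The only cascade for $K^0$ is the ZS spectrum with unit flux.*

*Proof.* We use the energy measure $\mu(dx)=\sqrt{9/32}\,x^3n(dx)$ and its twice-integrated form

$$
H(R)=\int\min(x,R)\,\mu(dx).
$$

The ZS spectrum is a multiple of $\mu_0=x^{-3/2}dx$, for which $H_0=4\sqrt R$. Equation (9) becomes

$$
J(1)=4GE+2E^2+\frac12\iint q\,d\mu\,d\mu, \tag{15}
$$

where $G=\int_{(0,1]}x\,d\mu$, $E=\mu((1,\infty))$, and

$$
q(x,y)=\frac1{xy}\begin{cases}(x+y)^2(x+y-1)_+,&\max(x,y)\le1,\\ (x-y)^2(1-|x-y|)_+,&\max(x,y)>1.\end{cases} \tag{16}
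$$

For $\mu_0$ we have $G=E=2$. Its flux is a finite constant $J_0$, and Eq. (15) shows that

$$
J_0\ge24. \tag{17}
$$

*Step 1: extremal cascades.* By Lemma 2, every cascade satisfies

$$
\mu([r,2r])\le Cr^{-1/2},\qquad \mu([r,\Lambda_1^2r])\ge cr^{-1/2}.
$$

Hence $H(1)/4$ is positive and continuous on the compact set of cascades. Let $M_+$ and $M_-$ be its maximum and minimum, and put $\Delta=M_+-M_-$. The set of cascades is invariant under rescaling, so all of them obey $M_-H_0\le H\le M_+H_0$.

For small $\epsilon=|x-1|$, we have $q(x,y)\ge c$ when $2\epsilon\le y\le1/4$. The lower shell bound and $J(1)\le1$ therefore imply that $|x-1|^{-1/2}$ is $\mu$-integrable near $1$. In particular, $\mu$ has no atom at $1$, and $H$ is differentiable there. Together with the upper shell bound, this also makes all the double integrals below absolutely convergent.

Choose a cascade attaining $M=M_\pm$, and set $\nu=\mu-M\mu_0$ and $h=H-MH_0$. Then

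$$
\pm h\le0,\qquad|h|\le\Delta H_0,\qquad h(1)=h'(1)=0.
$$

Since $E=H'(1)$ and $G=H(1)-E$, it follows that $G=E=2M$. Thus the first two terms of Eq. (15) have exactly their values for $M\mu_0$.

*Step 2: a comparison inequality.* From $h''=-\nu$ and the contact at $1$,

$$
\int_{(0,1)}(x-t)_+\,d\nu=-h(t)\quad(0\le t<1),\qquad\int_{(1,\infty)}(t-x)_+\,d\nu=-h(t)\quad(t>1).
$$

Consider a function on $(0,1)$ of the form $F(x)=F'(0)x+\int(x-t)_+F''(dt)$, or a function on $(1,\infty)$ of the form $F(x)=\int(t-x)_+F''(dt)$. Then $\int F\,d\nu=-\int h\,F''$, and

$$
\pm\int F\,d\nu\ge-\Delta\,\mathcal N[F],\qquad\mathcal N[F]=\int4\sqrt t\,(F'')_-(dt). \tag{18}
$$

Here $(F'')_-$ is the negative part of the measure $F''$. Convex functions have $\mathcal N=0$.

Appendix B applies Eq. (18) to the last term of Eq. (15), one variable at a time. The result is

$$
\pm\big[J(1)-M_\pm^2J_0\big]\ge-22\,M_\pm\Delta. \tag{19}
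$$

*Step 3: the flux at the contact point.* For the upper extremal we use $J(1)\le1$. For the lower extremal we need $J(1)=1$, which the definition gives only almost everywhere.

In the lower case, $H$ is concave and is touched from below by a smooth function, so $\mu([1-r,1+r])\le Cr$ for small $r$. Average $J(R)$ over $|R-1|<r$. For pairs whose smaller member is $y<\delta$, the flux kernel with respect to $\mu\otimes\mu$ is at most $4y\mathbf 1_{x>R}+C\mathbf 1_{|x-R|<y}$. The average of $\mu([R-y,R+y])$ is at most $Cy$, uniformly in $r$. These pairs therefore contribute at most $C\int_0^\delta y\,d\mu\le C\sqrt\delta$. The contribution of the other pairs is continuous in $R$. Letting $r\to0$ and then $\delta\to0$ gives $J(1)\ge1$.

*Step 4: conclusion.* We now have

$$
M_+^2J_0-22M_+\Delta\le1\le M_-^2J_0+22M_-\Delta .
$$

Thus $(J_0-22)(M_++M_-)\Delta\le0$, and Eq. (17) forces $\Delta=0$. Every cascade has $H=MH_0$, that is, $\mu=M\mu_0$, with $M^2J_0=1$. ∎

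### C. Uniqueness in the high-wave-number region

**Proposition 2.** *The only cascade for $K^\infty$ is the multiple of $n_0=x^{-3/2}$ with unit flux.*

*Proof.* Here $W_\varphi=\varphi(x+y)+\varphi(x-y)-2\varphi(x)$ for $y\le x$. Fix $0<\delta\le1/8$, and let $n_\delta$ be the restriction of $n$ to $[\delta,\infty)$. On $(1/2,2)$, Eq. (14) reads

$$
\mathcal Ln=2an-S, \tag{20}
$$

where

$$
\begin{aligned}
\mathcal L\varphi(x)&=\int_{(0,\delta)}[\varphi(x+y)+\varphi(x-y)-2\varphi(x)]\,n(dy),\\
a(x)&=n([\delta,x))+\tfrac12n(\{x\}),\\
S(x)&=\tfrac12(n_\delta*n_\delta)(x)+\int n_\delta(x+y)\,n_\delta(dy).
\end{aligned}
$$

At first, $S$ is understood as a measure. Appendix C shows that cascades have continuous densities and form a compact set for locally uniform convergence.

Let $M\ge0$ be the minimum of $n(1)$ on this set. By rescaling, every cascade obeys $n\ge Mn_0$. For a minimizer, $f=n-Mn_0$ is nonnegative and $f(1)=0$.

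The function $Mn_0$ has constant flux, so it solves its own version of Eq. (20). Subtracting gives $\mathcal Lf=2af-T_\delta$, where $T_\delta$ is continuous and collects the remaining terms. Its nonnegative contributions can be dropped selectively to give

$$
T_\delta(1)\ge M\int_{|y-1|>\delta}\ell(y)f(y)\,dy+\frac12\int_\delta^{1-\delta}f(y)f(1-y)\,dy-2M\int_{1-\delta}^1f(y)\,dy, \tag{21}
$$

where

$$
\ell(y)=|1-y|^{-3/2}+(1+y)^{-3/2}-2\cdot\mathbf 1_{y<1}.
$$

The strict convexity of $n_0$ implies $\ell>0$.

We claim that $T_\delta(1)\le0$. Otherwise $\mathcal Lf\le-c$ in a neighborhood of $1$. Choose a smooth bump $\zeta\ge0$ supported inside this neighborhood, with $\zeta(1)>0$ and $|\mathcal L\zeta|<c$. For any sufficiently fine mollification $\tilde f$ of $f$, we have $\mathcal L(\tilde f-\zeta)<0$ on the support of $\zeta$. A negative minimum of $\tilde f-\zeta$ would lie in that support and would give the opposite sign. Hence $\tilde f\ge\zeta$. In the limit, $f(1)\ge\zeta(1)>0$, which is a contradiction.

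Letting $\delta\to0$ in Eq. (21), we obtain

$$
M\int_0^\infty\ell f\,dy=0,\qquad\int_0^1f(y)f(1-y)\,dy=0.
$$

If $M=0$, then $f=n$ is positive on a dense open set, and the second integral is positive. Thus $M>0$ and $f\equiv0$, so $Mn_0$ has unit flux.

Any other cascade lies above $Mn_0$ and has the same flux. Since $W_R\ge0$ and $\int W_R(x,y)n_0(y)\,dy>0$ for every $x$, it equals $Mn_0$. ∎

### D. Proof of the theorem

Part (i) is proved in Appendix D. For a stationary state, define the rescaled measure

$$
n^X(B)=\sqrt{X\kappa(X)^3/P}\;n(XB).
$$

Its flux for the kernel $K^X$ is $J(XR)/P$. Lemma 2(a) gives the upper bound in (ii).

Suppose that one of the other assertions fails for every $\Lambda$. Then it fails along a sequence of states and scales with $\omega_{{\rm f},j}/X_j\to0$ and $X_j/\omega_{{\rm d},j}\to0$. We may assume that $X_j\to X\in[0,\infty]$. By Eqs. (11) and (13), a subsequence of the rescaled states converges to a cascade for $K^X$.

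If the lower bound in (ii) fails, this cascade vanishes on $(1,\lambda)$, contradicting its full support. If (iii) fails, then $X=0$ or $X=\infty$, and Proposition 1 or 2 identifies the limit as the KZ solution. This limit has no atoms, so the masses of $[1,\lambda]$ converge and $Q\to1$. This is again a contradiction. ∎

## V. DISCUSSION

### A. Comparison with previous results

The exponents for $k\ll1$ are those of Ref. [7]. The short-wave solution and both amplitudes are those of Ref. [8]. In those works the laws are particular solutions of two limiting equations, supported by simulations. The theorem shows that the full equation has stationary states and that all of them realize these laws. It also derives locality, through Lemma 2(b), for arbitrary stationary spectra. Proposition 1 excludes competing acoustic cascades of any amplitude, including log-periodic and singular ones, which a linear analysis [9] cannot do. For the four-wave equation without a condensate, Refs. [11,12] give rigorous results in a neighborhood of a KZ spectrum.

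Several ingredients have precedents. The positivity of Eq. (8) for the test function $(\omega-R)_+$ was used by Soffer and Tran [13] for the acoustic kernel. The second-difference form of the constant-kernel equation appears in the work of Kierkels and Velázquez [14]. Existence by truncation, with two-sided shell bounds drawn from the flux, follows the strategy of Ferreira, Lukkarinen, Nota, and Velázquez [15] for coagulation. The barrier in Sec. IV C is a standard device for nonlocal elliptic equations. What we add is the monotonicity of the exact Bogoliubov kernel and the two comparison arguments that classify the cascades.

### B. Consequences for experiments

Within the kinetic description, the $-3/2$ density spectrum proposed in Ref. [7] as a signature of a cascade does not depend on how the forcing and damping are distributed in frequency. The required separation of scales is uniform over all such choices. In particular, a pileup near the healing length or the damping range cannot alter the asymptotic exponent or amplitude.

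When both ranges are present, the coefficient of $k^{-1}$ in $C_{\rm d}$ divided by the coefficient of $k^{-3/2}$ must tend to

$$
2^{11/4}\sqrt{\frac{3(\pi+4\ln2-1)}{4(\pi-4\ln2)}}\simeq21.3,
$$

with $k$ in units of $1/\xi$. This number contains neither $P$ nor $\sigma$, so it can be tested without calibrating the flux.

### C. Limitations

The theorem concerns isotropic stationary solutions of Eq. (2). We do not derive that equation from the GP equation, whose weak-wave regime requires small fluctuations at all the scales involved. We also do not treat anisotropy or relaxation in time. The constant $\Lambda$ comes from compactness and is not explicit. At $k\sim1$ we prove existence and two-sided bounds, but uniqueness of the crossover profile remains open.

## VI. CONCLUSION

We have proved that the isotropic kinetic equation for three-dimensional Bogoliubov waves has stationary states for arbitrary large-scale forcing and small-scale damping. In a sufficiently wide inertial range, every such state shows the exponents $-5/2$, $-7/2$, and $-3/2$ for $C_{\rm b}$, $C_{\rm w}$, and $C_{\rm d}$ at long wavelengths, and the exponent $-1$ at short wavelengths. In both regions the amplitudes are fixed by the injected power alone.

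## APPENDIX A: PROOF OF LEMMA 1

Let $\alpha=(\theta_1+\theta_2)/2$, $\beta=(\theta_1-\theta_2)/2$, $s_3=\sinh(\theta_3/2)$, and $c_3=\cosh(\theta_3/2)$. Substituting Eq. (1) into Eq. (3) gives

$$
\sqrt{2\omega_1\omega_2\omega_3}\,V=2s_3\cosh\alpha-s_3\cosh\beta-c_3\sinh\beta .
$$

Put $\tau=s_3/c_3$ and $z=c_3/\cosh\alpha$. The resonance condition is $\sinh\beta=s_3z$. Also,

$$
\cosh\theta_1\cosh\theta_2=\cosh^2\alpha+\sinh^2\beta,\qquad\cosh\theta_3=c_3^2+s_3^2 .
$$

Therefore

$$
K=\frac{\tau^2}{2(1+\tau^2)}\,\frac{B^2}{1+\tau^2z^4},\qquad B=2-z^2-z\sqrt{1-\tau^2+\tau^2z^2}. \tag{A1}
$$

At fixed $y$, the parameter $\tau\le\min(1,y)$ is fixed, and $z$ decreases from $1$ to $0$ as $x$ increases. The function $B$ is positive and decreasing in $z$, while the denominator is increasing in $z$. Thus $K$ increases with $x$, and by symmetry also with $y$.

We have $B\le4(1-z)$ and $|\partial_zB|\le4$. Hence $K\le C\tau^2(1-z)^2$ and $|\partial_zK|\le C\tau^2(1-z)$. For $y\le x$ we have $\alpha\le2x$, and so

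$$
1-z\le2\kappa(x),\qquad|\partial_xz|\le\frac{\tanh\alpha}{\sqrt{1+x^2}}\le\frac{2\kappa(x)}x .
$$

This proves the first bound in Eq. (6), together with $\partial_xK\le C\kappa(x)^2\kappa(y)/x$. Integration gives the third bound for $y\le x/2$. For $y>x/2$ it follows from the first.

As $x,y\to0$ with comparable sizes, $\tau\sim y/2$, $1-z\sim x(x+y)/2$, and $B\sim3(1-z)$. As $x,y\to\infty$ with comparable sizes, $\tau\to1$ and $z\to0$. These limits give Eq. (7). With continuity and positivity, they also give the lower bound on $K(x,x)$.

## APPENDIX B: DERIVATION OF EQ. (19)

We divide the last term of Eq. (15) into three regions. In each we use

$$
\mu\otimes\mu-M^2\mu_0\otimes\mu_0=\mu\otimes\nu+M\,\nu\otimes\mu_0, \tag{B1}
$$

and apply Eq. (18) in the variable carrying $\nu$. We call the resulting coefficient of $-M\Delta$ the loss. Recall that $\mu$ and $M\mu_0$ both give mass $2M$ to $(1,\infty)$.

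**1. The region $x,y<1$.** By symmetry, $q/2$ can be replaced by $(x+y)(x+y-1)_+/y$. This is convex in $x$ for each $y$. Its integral against $\mu_0(dx)$ is

$$
y\int_0^1t(1+yt)\,[1-y(1-t)]^{-3/2}\,dt .
$$

This function vanishes at $y=0$ and has a power series with nonnegative coefficients, so it is also convex. The loss is zero.

**2. The region $x,y>1$.** As a function of $x$, the kernel $q$ is $C^1$ at $x=y$ and has convex corners at $|x-y|=1$. Elsewhere on its support,

$$
y\,\partial_x^2q=\begin{cases}2y^2(y+1)x^{-3}-2,&y<x<y+1,\\ 2-2y^2(y-1)x^{-3},&\max(1,y-1)<x<y.\end{cases} \tag{B2}
$$

The negative parts are integrated with the identity

$$
\int_{w^{2/3}}^{U^{2/3}}(2U^2x^{-3}-2)\,4\sqrt x\,dx=\frac{16}3\,\frac{(U-w)^2}w .
$$

This gives

$$
\mathcal N[q(\cdot,y)]=\frac{16}{3y\sqrt{y+1}}+\frac{16}{3y}\begin{cases}(y\sqrt{y-1}-1)_+^2,&1<y\le2,\\ (y-1)^{-1/2},&y\ge2.\end{cases}
$$

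The first term is decreasing. The second increases up to $y=2$, where it equals $8/3$, and then decreases. For $y\le3/2$ the two terms are at most $3.78$ and $0.02$. For $y\ge3/2$ they are at most $2.25$ and $8/3$. Thus $\mathcal N<5$.

The difference to be estimated is $\frac12\int(\mu+M\mu_0)(dy)\int q\,\nu(dx)$. The loss is therefore at most $\frac12\cdot4\cdot5=10$.

**3. The region $y<1<x$.** This region and its mirror image together carry the kernel $q$. Put $\epsilon=x-1$ and write $q=q_{\rm a}+q_{\rm b}$, where

$$
q_{\rm a}=(1-y)^3\,\frac{(y-\epsilon)_+}{y}.
$$

Both parts vanish unless $\epsilon<y<1$. We use Eq. (B1) in opposite orders for the two parts. The difference becomes

$$
\int\mu(dy)\!\int q_{\rm a}\,\nu(dx)+M\!\int F_{\rm a}\,d\nu+\int\mu(dx)\!\int q_{\rm b}\,\nu(dy)+M\!\int F_{\rm b}\,d\nu, \tag{B3}
$$

with $F_{\rm a}(y)=\int q_{\rm a}\,\mu_0(dx)$ and $F_{\rm b}(x)=\int q_{\rm b}\,\mu_0(dy)$.

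*First term.* The function $q_{\rm a}$ is convex in $x$, so the loss is zero.

*Second term.* We have $F_{\rm a}=y(1-y)^3\varrho(y)$, where $\varrho=\int_0^1(1-t)(1+yt)^{-3/2}dt$. This function satisfies $0<\varrho\le1/2$, $-1/4\le\varrho'<0$, and $\varrho''>0$. The first two derivatives of $y(1-y)^3$ are $(1-y)^2(1-4y)$ and $-6(1-y)(1-2y)$. Hence $(F_{\rm a}'')_-\le\frac72(1-2y)_+$, and the loss is at most

$$
14\int_0^{1/2}(1-2y)\sqrt y\,dy<1.4 .
$$

*Third term.* At $y=\epsilon$, the slope of $q_{\rm b}$ jumps by $[(1+\epsilon)^{-1}-(1-\epsilon)^3]/\epsilon>0$. For $\epsilon<y<1$,

$$
\partial_y^2q_{\rm b}=\frac2{1+\epsilon}-2\epsilon-6(1-y)-\frac{2\epsilon^2}{y^3}\ge-(4+4\epsilon-6y)_+-\frac{2\epsilon^2}{y^3}.
$$

On $y>\epsilon$, the function $(4+4\epsilon-6y)_+$ has integral $(2-\epsilon)^2/3$ and centroid $(2+8\epsilon)/9$. Jensen's inequality gives

$$
\mathcal N[q_{\rm b}(x,\cdot)]\le\tfrac49(2-\epsilon)^2\sqrt{2+8\epsilon}+\tfrac{16}3(\sqrt\epsilon-\epsilon^2)<2.74+2.53<5.3 .
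$$

The two terms attain their maxima at $\epsilon=1/5$ and $\epsilon=4^{-2/3}$. The loss is at most $2\times5.3=10.6$.

*Fourth term.* For $1<x<1+y$, the first formula in Eq. (B2) still holds, so $\partial_x^2q_{\rm b}\ge-2/y$. At $x=1+y$, the slope jumps by $[(1+y)^{-1}-(1-y)^3]/y$. Integrating against $y^{-3/2}dy$, we find for $0<\epsilon<1$

$$
\epsilon^{3/2}F_{\rm b}''\ge\frac{2-2\epsilon^2+\epsilon^3}{1+\epsilon}-\frac43(1-\epsilon^{3/2})\ge\frac{\epsilon^3-\frac23(1-\epsilon^2)(2\epsilon-1)}{1+\epsilon}.
$$

The last numerator is clearly positive for $\epsilon\le1/2$. For $\epsilon>1/2$, the inequalities $2\epsilon-1\le\epsilon^2$ and $1-\epsilon^2\le3/4$ show that it is at least $\epsilon^3-\epsilon^2/2>0$. Also, $F_{\rm b}$ and $F_{\rm b}'$ vanish for $x\ge2$. Thus $F_{\rm b}$ is convex and the loss is zero.

The total loss is at most $10+1.4+10.6=22$, which proves Eq. (19).

## APPENDIX C: REGULARITY OF SHORT-WAVE CASCADES

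Fix $\delta=1/8$. All bounds below are uniform over cascades for $K^\infty$.

The Fourier symbol of $-\mathcal L$ is

$$
\Psi(s)=2\int_{(0,\delta)}(1-\cos sy)\,n(dy).
$$

Applying Lemma 2(c) on $[\Lambda_1^{-2}|s|^{-1},|s|^{-1}]$ gives $\Psi(s)\ge c|s|^{1/2}$ for large $|s|$. The operator $\mathcal L$ generates a symmetric jump process. Its transition densities $p_t$ have Fourier transform $e^{-t\Psi}$, so $\|p_t\|_1=1$ and $\|p_t\|_\infty\le C(1+t^{-2})$. By interpolation, $\|p_t\|_{3/2}\le C(1+t^{-2/3})$. Hence the kernel $Z=\int_0^\infty e^{-t}p_t\,dt$ of $(1-\mathcal L)^{-1}$ is bounded in $L^{3/2}$.

Take $\chi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. Equation (20) gives

$$
\chi n=Z*F,\qquad F=\chi(n+S-2an)-[\mathcal L,\chi]\,n .
$$

The function $a$ is bounded on $(1/2,2)$, and $n_\delta$ is a finite measure. The commutator is an integral of translates of $n$, with weights bounded by $Cy\,n(dy)$, and $\int_0^\delta y\,dn\le C$. Thus $F$ is a bounded measure. Moreover, $F$ is bounded in $L^p$ whenever $n_\delta$ is.

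A uniform $L^p$ bound near $1$ implies, by rescaling, $\|n\|_{L^p[r,2r]}\le Cr^{1/p-3/2}$. It therefore implies an $L^p$ bound for $n_\delta$. Young's inequality now gives, in succession, bounds in $L^{3/2}$, $L^3$, and $L^\infty$.

Finally, $F$ is bounded in $L^\infty$. The kernels $Z$ are uniformly continuous under translation in $L^1$, because the derivative $p_t'$ is bounded in $L^2$ for $t\ge t_0>0$ and the jumps are bounded by $\delta$, which controls the tails of $p_t$. The functions $\chi n$ are therefore equicontinuous. The Arzelà-Ascoli theorem and rescaling give the compactness used in Sec. IV C.

## APPENDIX D: EXISTENCE OF A STATIONARY STATE

Take the lattice $\{\eta,2\eta,\dots,N\eta\}$, with $N\eta\ge\omega_{\rm f}+\eta$. Move each part of $\mathcal P$ up to the nearest lattice point, and call the result $\mathcal P_\eta$. For $n=\sum_jn_j\delta_{j\eta}$, define a system of ordinary differential equations by

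$$
\frac d{dt}\int\varphi\,dn=\frac12\iint W_\varphi\,dn\,dn+\int\frac\varphi\omega\,d\mathcal P_\eta-\int\varphi\gamma\,dn, \tag{D1}
$$

where $\varphi$ is arbitrary on the lattice and zero elsewhere. We use this system only to find a zero of its right-hand side.

Each negative term in $\dot n_j$ contains the factor $n_j$, so nonnegativity is preserved. For $\varphi=1$ on the lattice, the monotonicity of $K$ gives $W_\varphi\le0$, with $W_\varphi(x,x)\le-K(\eta,\eta)$. Hence

$$
\frac d{dt}\sum_jn_j\le\frac P\eta-\frac12K(\eta,\eta)\sum_jn_j^2 .
$$

A sufficiently large simplex is invariant. By Brouwer's theorem, the vector field has a zero in it.

For this zero, choose $\varphi=\min(\omega,R)$ on the lattice. We obtain Eq. (10) with $\mathcal P_\eta$, and with the additional term

$$
O(R)=\frac12\iint_{x+y>N\eta}K(x,y)\min(x+y,R)\,dn\,dn
$$

on the left. All terms are nonnegative, so $J\le P$. The limit $R\to\infty$ gives $O(\infty)\le P$ and $\int\omega\gamma\,dn\le P$. In particular, $O(R)\le PR/(N\eta)$.

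Now let $\eta\to0$ and $N\eta\to\infty$. Applying Eq. (13) to $n/\sqrt P$, we find a subsequence along which the measures and their fluxes converge. The source term converges, and $O(R)\to0$. The damping term also converges, because $\gamma$ is continuous and frequencies above $Y>R$ contribute at most $PR/Y$ to it. The limit satisfies Eq. (10), which proves part (i) of the theorem.
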